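\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}{LEMMA}[section]
\newtheorem{definition}{DEFINITION}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\textbf{ON THE ROOTS OF WEYL AND MINKOWSKI POLYNOMIALS:\\
THE CRITICAL DIMENSION AND TWO CONJECTURES OF KATSNELSON}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hfill\begin{minipage}{42ex}\footnotesize
The shortest path between two truths in the real domain passes through the
complex domain. (After P.~Painlev\'e and J.~Hadamard.)
\end{minipage}

\bigskip
We prove that $7$ is the last dimension in which all Weyl polynomials of all
convex surfaces have simple, purely imaginary roots. We also prove both
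conjectures of V.~Katsnelson \cite{K} on Fox--Wright functions, and answer his
question about isotropic convex sets.

\section{THE POLYNOMIALS OF WEYL AND MINKOWSKI.}

The terminology is that of \cite{K}. We write $B^d$ for the Euclidean unit ball
of $\R^d$, $\omega_d$ for its volume, and $Q^d=[-1,1]^d$. A compact convex set
is \textsf{solid} if it has interior points. The boundary of a solid set in
$\R^{n+1}$ is a \textsf{proper convex surface} of dimension $n$.

\begin{definition}
The \textsf{Minkowski} (or Steiner) \textsf{polynomial} of a compact convex set
$V\subset\R^d$ is given for $t\ge0$ by
\[
M_V(t)=\Vol_d(V+tB^d)=\sum_{i=0}^d\binom di u_i(V)\,t^i .
\]
\end{definition}

The numbers $u_i=u_i(V)$ are the quermassintegrals, denoted by $v_{d-i}$ in
\cite{K}. We use the following facts from \cite[Chapters 4, 5, 7]{Sch}. The
$u_i$ are continuous in the Hausdorff metric, and positive if $V$ is solid. They
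satisfy the Alexandrov--Fenchel inequalities
\begin{equation}\label{AF}
u_i^2\ge u_{i-1}u_{i+1},\qquad 1\le i\le d-1,
\end{equation}
which remain true when $B^d$ is replaced by any compact convex set. If $h_V$ is
the support function of $V$ and $S_j(V,\cdot)$ are its area measures on the unit
sphere, then
\begin{equation}\label{area}
u_{i-1}-u_i=\frac1d\int (h_V-1)\,dS_{d-i}(V,\cdot),\qquad 1\le i\le d .
\end{equation}

\begin{definition}
Let $V\subset\R^{n+1}$ and $p\in\{1,2,\dots,\infty\}$. The \textsf{Weyl
polynomial of index $p$} of the surface $\partial V$ is
\begin{equation}\label{W}
W^p_{\partial V}(t)=\sum_{l=0}^{[n/2]}c_l\,u_{2l+1}(V)\,t^{2l},\qquad
c_l=\frac{(n+1)!}{2^l\,l!\,(n-2l)!}\prod_{j=1}^l\frac1{p+2j}\,,
\end{equation}
where the product is omitted for $p=\infty$.
\end{definition}

This agrees with \cite[Sections 1 and 9]{K}. If $\partial V$ is smooth and
$p<\infty$, then $\omega_pt^pW^p_{\partial V}(t)$ is the volume of the tube of
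small radius $t$ around $\partial V$ in $\R^{n+p}$, see \cite{Wey}. The
polynomial $tW^1_{\partial V}(t)$ is the odd part of $M_V$.

\section{STATEMENT OF THE MAIN RESULTS.}

\begin{definition}
A polynomial is \textsf{dissipative} if its roots have negative real parts, and
\textsf{conservative} if its roots are simple and purely imaginary.
\end{definition}

\paragraph{Surfaces of low dimension.}
Katsnelson showed that $M_V$ is dissipative for solid $V\subset\R^d$, $d\le5$,
and that all Weyl polynomials of a proper convex surface of dimension $n\le5$
are conservative \cite[Theorems 2.2, 2.3]{K}. His counterexamples have large,
unspecified dimension. Henk and Hern\'andez Cifre extended the first theorem to
$d\le9$ in \cite{HH2}, and gave counterexamples for $d\ge12$ in \cite{HH1}. If
the ball may be replaced by an arbitrary convex set, the bound $9$ is exact, by
Henk, Hern\'andez Cifre and Saor\'{\i}n \cite{HHS}. We know of no earlier
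improvement of the second theorem. Its final form is the following.

\begin{theorem}\label{T1}
Let $n\ge2$. The polynomials $W^p_{\partial V}$, $1\le p\le\infty$, are
conservative for all proper convex surfaces $\partial V$ of dimension $n$ if and
only if $n\le7$.
\end{theorem}

This is a consequence of a statement about each index separately.

\begin{theorem}\label{T2}
Define $n_-(p)$ and $n_+(p)$ by the table
\[
\begin{array}{c|cccccc}
p&1&2,3&4,5&6,\dots,10&11,\dots,26&27,\dots,\infty\\ \hline
n_-(p)&9&9&8&8&8&7\\
n_+(p)&12&11&11&10&9&8
\end{array}
\]
\begin{enumerate}
\item If $2\le n\le n_-(p)$, then $W^p_{\partial V}$ is conservative for every
proper convex surface of dimension $n$.
\item If $n\ge n_+(p)$, then there is a smooth proper convex surface of
dimension $n$ for which $W^p_{\partial V}$ has roots off the imaginary axis.
\end{enumerate}
\end{theorem}

So the critical dimension is found exactly for every $p\ge11$. Thirteen pairs
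$(n,p)$ remain undecided; they are discussed in Section~\ref{End}.

\paragraph{Fox--Wright functions and squeezed cylinders.}
The polynomials of the flat balls $B^n\times0^q\subset\R^{n+q}$ are generated by
the entire functions
\[
\Phi_\lambda(z)=\sum_{k=0}^\infty
\frac{\Gamma(\frac k2+1)}{\Gamma(\frac k2+1+\lambda)}\frac{z^k}{k!}\,,\qquad
\Psi_\lambda(z)=\sum_{l=0}^\infty
\frac{z^l}{\Gamma(l+\frac12)\,\Gamma(l+1+\lambda)}\,.
\]
The two statements of the next theorem are Conjectures 1 and 2 of \cite{K},
repeated in \cite{K2}. They are proved there for $0\le\lambda\le1$ and for
$\lambda=2$, and shown to fail for $\lambda>2$.

\begin{theorem}\label{T3}
Let $0\le\lambda\le2$. Then:
\begin{enumerate}
\item All roots of $\Phi_\lambda$ have negative real parts.
\item All roots of $\Psi_\lambda$ are negative and simple.
\end{enumerate}
\end{theorem}

Up to a constant factor, $\Psi_\lambda(z)={}_1F_2(1;\frac12,1+\lambda;z)$.
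Criteria for the reality of roots of ${}_1F_2$ functions are given in
\cite{CCP,Zu}, and another Fox--Wright function is treated in \cite{Lu}. We are
not aware of an earlier proof of the conjectures for $1<\lambda<2$.

The value $\lambda=3/2$ settles the cases $p=3$ and $q=3$ left open in \cite{K}.
Let $E_{n,q,\varepsilon}\subset\R^{n+q}$ be the ellipsoid with $n$ semiaxes
equal to $1$ and $q$ semiaxes equal to $\varepsilon$.

\begin{theorem}\label{T4}
Let $n\ge1$ and $p,q\in\{1,2,3,4\}$. Then:
\begin{enumerate}
\item $W^p_{\partial(B^n\times0)}$ is conservative.
\item $t^{-q}M_{B^n\times0^q}(t)$ is dissipative.
\item $M_{E_{n,q,\varepsilon}}$ is dissipative for all sufficiently small
$\varepsilon>0$.
\end{enumerate}
\end{theorem}

These ranges are exact. For $p\ge5$, respectively $q\ge5$, each statement fails
when $n$ is large \cite[Theorems 2.6, 2.7 and Section 11]{K}.

\paragraph{A negative result for isotropic sets.}
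A solid set $V$ is \textsf{isotropic} if $\int_V\langle x,e\rangle^2dx$ is the
same for all unit vectors $e$. The counterexamples of \cite{K} are almost flat,
and that paper ends by asking what happens for isotropic sets. We show that
isotropy does not help. The set
\begin{equation}\label{Vd}
V_d=\conv\Big(B^d\cup\frac3{\sqrt d}\,Q^d\Big)
\end{equation}
has all the symmetries of the cube, so it is isotropic. Moreover,
$B^d\subset V_d\subset3B^d$.

\begin{theorem}\label{T5}
Let $0<\alpha<\pi/2$ and $1\le p<\infty$. For all sufficiently large $d$, both
$M_{V_d}$ and $W^p_{\partial V_d}$ have roots in the angle $|\arg t|<\alpha$. In
particular, the first polynomial is not dissipative and the second is not
conservative.
\end{theorem}

\section{LOW DIMENSION: PROOF OF STATEMENT 1 OF THEOREM \ref{T2}.}

In place of the Routh--Hurwitz determinants we use the criterion of Hutchinson
\cite{Hu}. We recall its proof, because we need simple roots in a case of
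equality.

\begin{lemma}\label{Hut}
Let $a_0,\dots,a_m>0$ and $a_l^2\ge4a_{l-1}a_{l+1}$ for $1\le l\le m-1$. If
$m=2$, assume that the inequality is strict. Then the roots of $\sum a_lx^l$ are
negative and simple.
\end{lemma}

\begin{proof}[PROOF]
Put $f(x)=\sum(-1)^ja_jx^j$ and $\rho_l=a_{l-1}/a_l$, so that
$\rho_{l+1}\ge4\rho_l$. Fix $l$ with $1\le l\le m-1$, and let
$T_j=a_j(2\rho_l)^j$. These numbers increase strictly up to $j=l$ and then
decrease strictly. Also $T_{l-1}=T_l/2$ and $T_{l+1}\le T_l/2$. In
\[
(-1)^lf(2\rho_l)=(T_l-T_{l-1}-T_{l+1})+(T_{l-2}-T_{l-3}+\cdots)
+(T_{l+2}-T_{l+3}+\cdots)
\]
the first bracket is non-negative, and it is positive if $m=2$. Each of the
other two is positive unless it is empty, and for $m\ge3$ they are not both
empty. So $f$ has alternating signs at $0,2\rho_1,\dots,2\rho_{m-1},+\infty$,
and has $m$ distinct positive roots.
\end{proof}

For the numbers $c_l$ of \eqref{W} and $1\le l\le[n/2]-1$, put
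\[
\gamma_l(n,p)=\frac{c_l^2}{c_{l-1}c_{l+1}}
=\frac{l+1}{l}\cdot\frac{p+2l+2}{p+2l}\cdot
\frac{(n-2l+2)(n-2l+1)}{(n-2l)(n-2l-1)}\,.
\]
The middle factor equals $1$ for $p=\infty$. Note that \emph{$\gamma_l(n,p)$
decreases strictly in $n$ and in $p$}.

\begin{proof}[PROOF of Statement 1 of THEOREM \ref{T2}]
We have
\[
\begin{array}{c|ccc}
(n,p)&\gamma_1&\gamma_2&\gamma_3\\ \hline
(7,\infty)&21/5&5&\\
(8,26)&4&4&17/2\\
(9,3)&24/5&81/20&440/81
\end{array}
\]
By monotonicity, all $\gamma_l(n,p)$ are at least $4$ when $n\le n_-(p)$, and
exceed $4$ when $n\le7$. By \eqref{AF}, the ratios $u_{i+1}/u_i$ do not
increase, so $u_{2l+1}^2\ge u_{2l-1}u_{2l+3}$. Hence Lemma~\ref{Hut} applies to
$a_l=c_lu_{2l+1}$. It remains to put $x=t^2$.
\end{proof}

\section{ELONGATED SETS: PROOF OF STATEMENT 2 OF THEOREM \ref{T2}.}

Sections of the binomial expansion are the source of the counterexamples for
Steiner polynomials in \cite{HH1,HHS}. We use the same idea for Weyl
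polynomials, with the following explicit sets.

\begin{lemma}\label{Trunc}
Let $1\le k<d$ and
$C_R=\{(x,y)\in\R^k\times\R^{d-k}:|x|+|y|/R\le1\}$. There is $\kappa>0$ such
that, as $R\to\infty$,
\[
R^{k-d}u_i(C_R)\to\kappa\quad(i\le k),\qquad R^{k-d}u_i(C_R)\to0\quad(i>k).
\]
\end{lemma}

\begin{proof}[PROOF]
The map $(x,y)\mapsto(x,y/R)$ takes $C_R$ to $C_1$, and takes $B^d$ to an
ellipsoid which tends to $B^k\times0$. So for each $t\ge0$ the number
$R^{k-d}M_{C_R}(t)$ tends to
\begin{align*}
\Vol_d\big(C_1+t(B^k\times0)\big)
&=\omega_k\omega_{d-k}(d-k)\int_0^1(1-s+t)^ks^{d-k-1}\,ds\\
&=\omega_k\omega_{d-k}\binom dk^{-1}\sum_{i=0}^k\binom di t^i .
\end{align*}
The degrees are bounded, so the coefficients converge as well.
\end{proof}

\begin{proof}[PROOF of Statement 2 of THEOREM \ref{T2}]
Here $d=n+1\ge9$. Put
\[
P_2(x)=c_0+c_1x+c_2x^2,\qquad P_3(x)=P_2(x)+c_3x^3 .
\]
By Lemma~\ref{Trunc} with $k=5$ and $k=7$, both $P_2(t^2)$ and $P_3(t^2)$ are
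limits of positive multiples of polynomials $W^p_{\partial C_R}$. Suppose that
$P_2$ or $P_3$ has a non-real root. By Hurwitz's theorem, some
$W^p_{\partial C_R}$ then has a root off the imaginary axis. This persists when
$C_R$ is replaced by a sufficiently close convex set with smooth boundary. So it
suffices to find such a non-real root.

If $\gamma_1<4$, the roots of $P_2$ are non-real. Since
\[
\gamma_1(8,27)=\tfrac{1736}{435}<4,\qquad\gamma_1(9,11)=\tfrac{360}{91}<4,
\]
this covers the cases $n\ge8$, $p\ge27$ and $n\ge9$, $p\ge11$.

In the remaining cases we may assume $\gamma_1\ge4$. The discriminant of $P_3$,
divided by $c_0^2c_3^2$, is
\begin{align*}
D&=\gamma_1\gamma_2(\gamma_1\gamma_2-4\gamma_1-4\gamma_2+18)-27\\
&=8\gamma_2-27-\gamma_2(\gamma_1-4)\big(\gamma_1(4-\gamma_2)-2\big).
\end{align*}
If $\gamma_2\le27/8$, then $\gamma_1(4-\gamma_2)\ge5/2$. Hence $D<0$ unless
$(\gamma_1,\gamma_2)=(4,27/8)$. Now
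\[
\gamma_2(10,6)=\tfrac{84}{25}<\tfrac{27}8,\quad
\gamma_2(11,3)=\tfrac{162}{49}<\tfrac{27}8,\quad
\gamma_2(12,1)=\tfrac{27}8,\quad\gamma_1(12,1)=\tfrac{44}9>4 .
\]
By strict monotonicity, this covers the cases $n\ge10$, $p\ge6$; $n\ge11$,
$p\ge3$; and $n\ge12$, $p\ge1$. Only $(n,p)=(11,2)$ is left. There
$\gamma_1=55/12$, $\gamma_2=24/7$ and $D=-17/21<0$.
\end{proof}

Theorem~\ref{T1} follows, since $n_-(p)\ge7$ for all $p$ and $n_+(\infty)=8$.

\section{ROOTS OF THE FOX--WRIGHT FUNCTIONS: PROOF OF THEOREM \ref{T3}.}

The range $0\le\lambda\le1$ is covered by \cite[Section 13]{K}, so in this
section $1\le\lambda\le2$. On this interval $\Gamma(\lambda)>0.88$. Euler's beta
integral gives $\Phi_\lambda=2I_\lambda/\Gamma(\lambda)$, where
\[
I_\lambda(z)=\int_0^1\varphi(\xi)e^{z\xi}\,d\xi,\qquad
\varphi(\xi)=\xi(1-\xi^2)^{\lambda-1}.
\]
The duplication formula gives
\begin{equation}\label{even}
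\Phi_\lambda(z)+\Phi_\lambda(-z)=2\sqrt\pi\,\Psi_\lambda(z^2/4).
\end{equation}
All powers have their principal values. Then $\varphi$ is holomorphic for
$\im\xi>0$ and continuous up to $[0,1]$.

For $\lambda>1$ the function $\varphi$ is not monotone on $[0,1]$, and the
theorem of P\'olya used in \cite{K} does not apply. We show instead that, as
$\lambda$ varies, no root can enter the right half-plane, either from infinity
or across the imaginary axis.

\begin{lemma}\label{Far}
There is $R_0$, independent of $\lambda\in[1,2]$, such that
$|I_\lambda(z)|\ge\frac12|z|^{-2}$ whenever $\re z\ge0$ and $|z|\ge R_0$.
\end{lemma}

\begin{proof}[PROOF]
By symmetry we may assume $0\le\arg z\le\pi/2$. Let $L$ be the ray
$\eta=se^{3\pi i/4}$, $s\ge0$. On it $|e^{z\eta}|\le e^{-s|z|/\sqrt2}$, and
Cauchy's theorem gives
\[
I_\lambda(z)=\int_L\varphi(\eta)e^{z\eta}\,d\eta
-e^z\int_L\varphi(1+\eta)e^{z\eta}\,d\eta .
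\]
On $L$ we have, uniformly in $\lambda$,
\[
\varphi(\eta)=\eta\big(1+O(s+s^2)\big),\qquad
\varphi(1+\eta)=(-2\eta)^{\lambda-1}\big(1+O(s+s^2)\big).
\]
Integration yields, again uniformly in $\lambda$,
\[
I_\lambda(z)=z^{-2}\big(1+O(|z|^{-1})\big)
+2^{\lambda-1}\Gamma(\lambda)z^{-\lambda}e^z\big(1+O(|z|^{-1})\big).
\]
For $|z|\ge2$, the modulus of $2^{\lambda-1}\Gamma(\lambda)z^{-\lambda}e^z$ is
at least $2\Gamma(\lambda)|z|^{-2}>1.7\,|z|^{-2}$. The lemma follows.
\end{proof}

\begin{lemma}\label{Axis}
The function $I_\lambda$ has no roots on the imaginary axis.
\end{lemma}

\begin{proof}[PROOF]
Since $I_\lambda(0)>0$, it suffices by symmetry to consider $z=iy$ with $y>0$.
For $y\le\pi$,
\[
\im I_\lambda(iy)=\int_0^1\varphi(\xi)\sin(y\xi)\,d\xi>0 .
\]
Let $y>\pi$. We move the path to the vertical rays issuing from $0$ and $1$, as
in the classical treatment of Struve's function \cite[\S10.41]{Wat}. This gives
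$I_\lambda(iy)=-a-b$, where
\[
a=\int_0^\infty s(1+s^2)^{\lambda-1}e^{-ys}\,ds,\qquad
b=\int_1^{1+i\infty}\varphi(\xi)e^{iy\xi}\,d\xi .
\]
We shall prove that $|b|>a$.

The probability measure $y^2se^{-ys}\,ds$ on $(0,\infty)$ has second moment
$6/y^2<2/3$. Since $0\le\lambda-1\le1$, Jensen's inequality gives
\begin{equation}\label{a}
0<a\le y^{-2}(5/3)^{\lambda-1}.
\end{equation}
Integrating by parts, we get
$b=\frac{iy}{2\lambda}\int_1^{1+i\infty}(1-\xi^2)^\lambda e^{iy\xi}\,d\xi$.
After the substitution $\xi=1+i\sigma/y$,
\[
|b|=\frac{2^{\lambda-1}}{\lambda\,y^\lambda}
\bigg|\int_0^\infty e^{-\sigma}\sigma^\lambda
\Big(1+\frac{i\sigma}{2y}\Big)^{\lambda}d\sigma\bigg| .
\]
This is Hankel's integral for $H^{(1)}_\nu=J_\nu+iY_\nu$ with
$\nu=\lambda+\frac12$, see \cite[\S6.12]{Wat}. The modulus of the integral is
\[
\Gamma(\lambda+1)\Big(\frac{\pi y}2\big(J_\nu(y)^2+Y_\nu(y)^2\big)\Big)^{1/2}.
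\]
For $\nu>\frac12$, the function $y\big(J_\nu(y)^2+Y_\nu(y)^2\big)$ decreases on
$(0,\infty)$ to the limit $2/\pi$; this is a consequence of Nicholson's formula
\cite[\S13.74]{Wat}. Therefore
$|b|\ge2^{\lambda-1}\Gamma(\lambda)y^{-\lambda}$. Together with \eqref{a}, this
gives
\[
\frac{|b|}a\ge\Gamma(\lambda)\Big(\frac65\Big)^{\lambda-1}y^{2-\lambda}
\ge\frac65\,\Gamma(\lambda)>1 .\qedhere
\]
\end{proof}

\begin{proof}[PROOF of THEOREM \ref{T3}]
1. By the two lemmas, all roots of $I_\lambda$ with $\re z\ge0$ lie in the open
half-disc $\{\re z>0,\ |z|<R_0\}$. The function $I_\lambda(z)$ is jointly
continuous in $\lambda$ and $z$. By the argument principle, the number of these
roots is the same for all $\lambda\in[1,2]$. For $\lambda=1$ it is zero. Indeed,
\[
zI_1(z)=e^z-\int_0^1e^{z\xi}\,d\xi,
\]
and for $\re z>0$ the integral is smaller in modulus than $e^z$.

2. This is the Hermite--Biehler argument. By Statement 1, the function
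$\Theta(z)=I_\lambda(-z)/I_\lambda(z)$ is holomorphic on the closed right
half-plane, and $|\Theta|=1$ on the imaginary axis. In this half-plane
$|I_\lambda(-z)|\le I_\lambda(0)$, so $\Theta(z)=O(|z|^2)$ at infinity by
Lemma~\ref{Far}. Also $\Theta(0)=1$, while $\Theta(x)\to0$ as $x\to+\infty$. The
Phragm\'en--Lindel\"of theorem and the maximum principle give $|\Theta(z)|<1$
for $\re z>0$.

In the closed right half-plane, the roots of the even function \eqref{even} are
the roots of $1+\Theta$. So they are purely imaginary and non-zero. They are
also simple, since near a multiple root $\Theta$ would take values of modulus
greater than $1$ at points with $\re z>0$. By \eqref{even}, the roots of
$\Psi_\lambda$ are negative and simple.
\end{proof}

\section{SQUEEZED CYLINDERS AND FLATTENED ELLIPSOIDS: PROOF OF THEOREM \ref{T4}.}

We pass from entire functions to polynomials as in \cite{K}. Theorem 5.2 of that
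paper, on Jensen polynomials, contains the following statement. \emph{If an
entire function $\sum a_kz^k$ of exponential type has positive coefficients and
no roots with $\re z\ge0$, then $\sum_{k\le n}\frac{n!}{(n-k)!}a_kt^k$ is
dissipative for every $n$.} By Theorem~\ref{T3}, the polynomials
\[
G_{n,\lambda}(t)=\sum_{k=0}^n\binom nk
\frac{\Gamma(\frac k2+1)}{\Gamma(\frac k2+1+\lambda)}\,t^k,
\qquad0\le\lambda\le2,
\]
are therefore dissipative.

\begin{proof}[PROOF of THEOREM \ref{T4}]
By \cite[Theorem 11.1]{K},
\[
M_{B^n\times0^q}(t)=\omega_n\pi^{q/2}\,t^q\,G_{n,q/2}(t).
\]
This proves Statement 2. Inserting the coefficients for $q=1$ into \eqref{W}, we
obtain
\[
W^p_{\partial(B^n\times0)}(t)=\omega_n\Gamma(\tfrac p2+1)
\big(G_{n,p/2}(t)+G_{n,p/2}(-t)\big).
\]
The even part of a real dissipative polynomial is conservative, by the
Hermite--Biehler theorem. This proves Statement 1.

Write $E=E_{n,q,\varepsilon}$ and let $\varepsilon\to0$. Then
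$E\to B^n\times0^q$, so $n$ roots of $M_E$ tend to the roots of $G_{n,q/2}$. To
locate the other $q$ roots, divide the last $q$ coordinates by $\varepsilon$.
This shows that
\[
\varepsilon^{-q}M_E(\varepsilon t)\to
\Vol_{n+q}\big(B^{n+q}+t(0\times B^q)\big)=\sum_{i=0}^qb_it^i,\qquad b_i>0 .
\]
By the Alexandrov--Fenchel inequalities, the sequence $b_i/\binom{n+q}i$ is
logarithmically concave. Hence so is $i!\,b_i$, and
\[
x_i:=\frac{b_{i-1}b_{i+2}}{b_ib_{i+1}}\le\frac i{i+2},\qquad1\le i\le q-2 .
\]
For positive coefficients, the Routh--Hurwitz conditions are void if $q\le2$.
They reduce to $x_1<1$ if $q=3$, and to $x_1+x_2<1$ if $q=4$. Since
$\frac13+\frac12<1$, the limit polynomial is dissipative. Thus $M_E$ has $q$
further roots of the form $\varepsilon(\tau+o(1))$ with $\re\tau<0$. This proves
Statement~3.
\end{proof}

\section{ISOTROPIC SETS: PROOF OF THEOREM \ref{T5}.}

In this section $u_i=u_i(V_d)$, with $V_d$ as in \eqref{Vd}. The next lemma is a
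case of Favard's theorem on tangential bodies, see \cite[Section 7.6]{Sch}. We
verify it directly.

\begin{lemma}\label{Tan}
We have $u_0\ge u_1\ge\dots\ge u_d$, and $u_i=u_0$ for $i\le d/9$.
\end{lemma}

\begin{proof}[PROOF]
Let $C=3d^{-1/2}Q^d$. On the unit sphere $h_{V_d}=\max(1,h_C)$, so the
inequalities follow from \eqref{area}. On the open set $\Omega=\{h_C>1\}$ the
support functions of $V_d$ and $C$ agree. Hence so do their support sets, and
therefore their area measures. The measure $S_{d-i}(C,\cdot)$ is carried by the
normal cones of the $(d-i)$-dimensional faces, that is, by unit vectors $e$ with
at most $i$ non-zero coordinates. For such $e$ and $i\le d/9$,
\[
h_C(e)=3d^{-1/2}\sum_j|e_j|\le3\sqrt{i/d}\le1 .
\]
So $S_{d-i}(V_d,\Omega)=0$, and the integral in \eqref{area} vanishes.
\end{proof}

We now use a principle familiar from the work of Yang and Lee \cite{YL}: in a
domain free of roots, the normalized logarithm of a polynomial can only have an
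analytic limit.

\begin{proof}[PROOF of THEOREM \ref{T5}]
Let $F_d(t)$ denote either $M_{V_d}(t)/u_0$ or $tW^p_{\partial V_d}(t)/u_0$.
Then
\[
F_d(t)=\sum_{i=0}^d\theta_i\binom di\frac{u_i}{u_0}\,t^i .
\]
In the first case all $\theta_i$ equal $1$. In the second, $\theta_{2l}=0$ and
$\theta_{2l+1}=\prod_{j=1}^l\frac{2j+1}{2j+p}$. Since
$\sum_{j=1}^l\frac1{2j+1}\le\frac12\ln(2l+1)$, in both cases
$0\le\theta_i\le1$, and $\theta_i\ge d^{-p/2}$ for odd $i$.

Put $f_d(z)=d^{-1}\ln|F_d(z)|$. By Lemma~\ref{Tan},
\begin{equation}\label{up}
f_d(z)\le\ln(1+|z|).
\end{equation}
Let $0<t<1/8$, so that $t/(1+t)<1/9$. By the law of large numbers, the terms
with $i>d/9$ contribute $o\big((1+t)^d\big)$ to the binomial expansion of
$(1+t)^d$. The terms with odd $i$ contribute
$\frac12\big((1+t)^d-(1-t)^d\big)$. So Lemma~\ref{Tan} gives
$F_d(t)\ge d^{-p/2}\big(\frac12+o(1)\big)(1+t)^d$. Together with \eqref{up},
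this shows that
\begin{equation}\label{small}
f_d(t)\to\ln(1+t),\qquad0<t<1/8 .
\end{equation}
On the other hand, $V_d+7B^d\subset10B^d$, and $u_0\ge(6/\sqrt d)^d$ because
$V_d$ contains the cube $C$. Since $\sqrt d\,\omega_d^{1/d}\to\sqrt{2\pi e}<4.2$,
\begin{equation}\label{large}
\limsup_{d\to\infty}f_d(7)\le\ln\frac{10\sqrt{2\pi e}}6<\ln7 .
\end{equation}

Suppose that for infinitely many $d$ the polynomial $F_d$ has no roots in the
angle $\{z\ne0:|\arg z|<\alpha\}$. The corresponding functions $f_d$ are
harmonic there. They are locally uniformly bounded above by \eqref{up}, and they
converge at $t=1/10$. By Harnack's inequality, a subsequence converges locally
uniformly to a harmonic function $f$. This function is real analytic on
$(0,\infty)$, so \eqref{small} forces $f(t)=\ln(1+t)$ for all $t>0$. Then
$f(7)=\ln8$, which contradicts \eqref{large}.
\end{proof}

\section{CONCLUDING REMARKS.}\label{End}

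\noindent\textbf{1.} Theorem~\ref{T2} does not decide the pairs
\[
n=9,\ \ 4\le p\le10;\qquad n=10,\ \ 1\le p\le5;\qquad n=11,\ \ p=1 .
\]
For all of them $\gamma_2<4$, since $\gamma_2(9,4)=63/16$ and
$\gamma_2(10,1)=98/25$. Take the sequence
$u_i=\varepsilon^{\max(3-i,\,0,\,i-7)}$, which satisfies \eqref{AF}. As
$\varepsilon\to0$, the polynomial \eqref{W} built from it tends to
$t^2(c_1+c_2t^2+c_3t^4)$, and this limit has roots off the imaginary axis. So
$n\le n_-(p)$ is exactly the range in which conservativity follows from
\eqref{AF}. A positive answer for any of the thirteen pairs would require
further inequalities, special to the Euclidean ball.

\medskip
\noindent\textbf{2.} The same obstacle appears for Minkowski polynomials in
dimensions $10$ and $11$. The non-dissipative examples of \cite{HHS} in these
dimensions use a simplex in place of the ball. We have not been able to decide
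whether such examples exist for the ball itself.

\end{document}
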